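\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\BB{{\mathcal B}}
\newcommand\GG{{\mathcal G}}
\newcommand\KK{{\mathcal K}}
\newcommand\NN{{\mathcal N}}
\newcommand\Fp{{\mathbb F}_p}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\PI{\mathbf{\Pi}}
\newcommand\SIG{\mathbf{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\ $\square$\par\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}%
{\ $\square$\par\medskip}

\begin{document}

\title{Glicksberg's Theorem and Countable Groups}
\author{Claude}
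\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a discrete group a Glicksberg group if its Bohr topology is
Hausdorff and has no infinite compact sets. All abelian groups have
this property, and a finitely generated group is known to have it iff
it is virtually abelian. We show that the class of countable Glicksberg
groups is $\PI^1_2$-complete, so that it has no characterization of
lower logical complexity than its definition. This holds already for
residually finite groups of class $2$ and exponent $3$. In particular,
the class cannot be described by chain conditions or by a countable
list of forbidden subgroups.
\end{abstract}

\section{Introduction}
\label{sec-intro}

This paper concerns the problem of characterizing the non-abelian
groups for which Glicksberg's theorem on Bohr compact sets is true.
We show that the problem has a negative solution, even for countable
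discrete groups. We begin with the usual terminology; the survey of
Galindo, Hern\'andez, and Wu \cite{GHW} has more on Bohr topologies of
non-abelian groups.

\begin{definition}
If $G$ is a discrete group, then $G^\#$ is $G$ with its \emph{Bohr
topology}, the coarsest topology which makes all homomorphisms from $G$
into the unitary groups $U(n)$ continuous. $G$ is a \emph{Glicksberg
group} iff $G^\#$ is Hausdorff and all its compact subsets are finite.
\end{definition}

One also says that such a $G$ \emph{respects compactness}. Every abelian
group is a Glicksberg group, by Leptin \cite{Le} and Glicksberg
\cite{Gl}. This leads to:
\begin{itemize}
\item[$(*)$] Which groups are Glicksberg groups? Can they be recognized
from their algebraic structure?
\end{itemize}
This problem, and its version for locally compact groups, have been
studied since the 1990s; see \cite{CTW,WR,RT,GHW}. Remus and
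Trigos-Arrieta \cite{RT} extended Glicksberg's theorem to the Moore
groups, and also considered a discrete example outside that class. The
discrete Moore groups are the \emph{virtually abelian} ones, that is,
those with an abelian subgroup of finite index. In the other direction,
Hern\'andez \cite{He} proved that a finitely generated Glicksberg group
with no non-abelian free subgroup is virtually abelian, and Thom
\cite{Th} removed the hypothesis on free subgroups. This answered
$(*)$ for finitely generated groups.

To say what happens for arbitrary countable groups, we regard them as
points of a compact metric space.

\begin{definition}
$F$ is the free group on $\aleph_0$ generators, and $\NN$ is the set
of its normal subgroups, viewed as a closed subspace of $2^F$. Let
$\GG$ be the set of all $N \in \NN$ such that $F/N$ is a Glicksberg group.
\end{definition}

We often identify $N$ with the group $F/N$. Our notation for projective
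sets follows Kechris \cite{Ke}. A $\PI^1_2$ set is \emph{complete} iff
every $\PI^1_2$ subset of $2^\omega$ is a continuous preimage of it; such
a set is not $\SIG^1_2$. Counting quantifiers shows that $\GG$ is
$\PI^1_2$ (Lemma \ref{lemma-upper}). The familiar algebraic conditions
are simpler than this. For example, any condition expressed by a
sentence of $L_{\omega_1\omega}$ is Borel, the existence of a subgroup
or normal series satisfying a Borel condition is analytic, and the usual
chain conditions are coanalytic (the minimal condition on centralizers
is complete coanalytic, by Yumak \cite{Yu}). No countable Boolean
combination of such conditions answers $(*)$:

\begin{theorem}
\label{thm-complete}
$\GG$ is $\PI^1_2$-complete.
\end{theorem}

The groups needed for this are very close to being abelian. Throughout,
$p$ is a fixed prime, and $\Fp$ is the field with $p$ elements.

\begin{definition}
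\label{def-heis}
If $V,W$ are vector spaces over $\Fp$ and $\Phi : V \times V \to W$ is
bilinear, then $H(\Phi)$ is the group $V \times V \times W$ with product
$$
(u,v,w)(u',v',w') = (u+u',\; v+v',\; w+w'+\Phi(u,v')) \ .
$$
$H_n$ denotes $H(\Phi)$ when $\Phi$ is the dot product on $\Fp^n$.
\end{definition}

So, $H_n$ is the Heisenberg group of order $p^{2n+1}$. Every $H(\Phi)$ is
nilpotent of class at most $2$. Its exponent divides $p$ if $p$ is odd,
and divides $4$ if $p = 2$.

\begin{definition}
A \emph{null sequence} in $G$ is a sequence of elements of
$G \setminus \{1\}$ which converges to $1$ in $G^\#$.
\end{definition}

A countable group is a Glicksberg group iff it has no null sequence
(Lemma \ref{lemma-null}). Theorem \ref{thm-complete} is therefore a
consequence of the following, which is proved in Section \ref{sec-groups}.

\begin{theorem}
\label{thm-reduction}
Let $P \subseteq 2^\omega$ be $\PI^1_2$. Then there is a continuous map
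$x \mapsto N_x$ from $2^\omega$ into $\NN$ such that, with $G_x = F/N_x$:
\begin{itemize}
\item[1.] Each $G_x$ is isomorphic to a subgroup of $(H_1)^\omega$.
\item[2.] If $x \in P$, then for every sequence
$\langle g_k : k \in \omega\rangle$ in $G_x \setminus \{1\}$, there is a
homomorphism $\varphi : G_x \to H_2$ with $\varphi(g_k) \ne 1$ for
infinitely many $k$.
\item[3.] If $x \notin P$, then $G_x$ has a null sequence.
\end{itemize}
\end{theorem}

Since subgroups of Glicksberg groups are Glicksberg groups, one might
still hope to answer $(*)$ by listing some basic counterexamples, or
some universal examples. This is impossible too:

\begin{corollary}
\label{cor-no-list}
Let $\KK$ be the class of countable groups which embed into $(H_1)^\omega$.
\begin{itemize}
\item[1.] No $\SIG^1_2$ subset of $\NN$ agrees with $\GG$ on all groups
in $\KK$.
\item[2.] If $\BB \subseteq \NN \setminus \GG$ is analytic (for example,
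countable), then some group in $\KK$ is not a Glicksberg group but
contains no copy of a member of $\BB$.
\item[3.] If $\BB \subseteq \GG$ is $\SIG^1_2$, then some Glicksberg
group in $\KK$ embeds into no member of $\BB$.
\end{itemize}
\end{corollary}

The closest earlier completeness results that we know of are those of
Becker \cite{Be}, on sequences of continuous functions with a pointwise
convergent subsequence, and of Becker, Kahane, and Louveau \cite{BKL},
on thin subsets of the circle. There, one is free to design the
functions or the set on which they are to converge. Here, we must deal
with \emph{all} representations of the group and \emph{all} sequences in
it. We do this by way of graph colorings. In Section \ref{sec-graphs}, we
code $P$ by a family of locally finite labelled graphs. In Section
\ref{sec-groups}, we attach a group to each such graph, and determine
exactly when it has a null sequence. The point of local finiteness is
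that an arbitrary sequence in the group can then be thinned out until a
homomorphism can be interpolated along it. Section \ref{sec-examples}
has some examples, including a group with solvable word problem which
has null sequences, but no hyperarithmetic ones.

Three elementary facts will be used repeatedly.

\begin{lemma}
\label{lemma-null}
A countable group $G$ is a Glicksberg group iff it has no null sequence.
\end{lemma}
\begin{proof}
If $G^\#$ is not Hausdorff, then there is a constant null sequence, so
assume that it is Hausdorff. Then a null sequence, together with $1$,
forms an infinite compact set. Conversely, an infinite compact set is
countable, and hence metrizable, so it contains a sequence $g_k \to g$
with all $g_k \ne g$. Then $\langle g^{-1}g_k : k \in \omega\rangle$ is null.
\end{proof}

\begin{lemma}
\label{lemma-upper}
$\GG$ is $\PI^1_2$.
\end{lemma}
\begin{proof}
$N \in \GG$ iff for every $\langle r_k : k \in \omega\rangle \in F^\omega$,
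there are $n$ and $\pi \in \Hom(F,U(n)) \cong U(n)^\omega$ such that
either some $r_k \in N$, or else $N \subseteq \ker\pi$ and
$\pi(r_k) \not\to 1$. The condition following ``such that'' is Borel.
\end{proof}

\begin{lemma}
\label{lemma-finite}
For each $n$, there is a finite $M_n$ such that every subgroup of $U(n)$
of exponent dividing $p^2$ has order at most $M_n$.
\end{lemma}
\begin{proof}
If $g \ne h$ lie in such a subgroup, then $g^{-1}h$ has an eigenvalue
which is a non-trivial $p^2$-th root of unity. So, in the operator norm,
$\|g - h\| \ge |1 - e^{2\pi i/p^2}|$. Now use the compactness of $U(n)$.
\end{proof}

\section{Graphs}
\label{sec-graphs}

\begin{definition}
A \emph{labelled graph} $\Gamma$ consists of a countable non-empty set
$S$ of vertices, a symmetric irreflexive relation $\sim$ on $S$, and a
map $\ell$ from $S$ onto a set $I$ of labels, such that
$\ell(s) \ne \ell(s')$ whenever $s \sim s'$. It is \emph{locally finite}
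iff each vertex has only finitely many neighbors. For $B \subseteq I$,
$\chi_\Gamma(B)$ is the chromatic number of the subgraph induced on
$\ell^{-1}(B)$.
\end{definition}

Infinitely many vertices may share a label $t$, but
$\chi_\Gamma(\{t\})$ is always $1$.

\begin{proposition}
\label{prop-graphs}
Let $P \subseteq 2^\omega$ be $\PI^1_2$. Then there are locally finite
labelled graphs $\Gamma_x = (S,\sim_x,\ell)$, for $x \in 2^\omega$, with
$S$, $I$, and $\ell$ independent of $x$, such that:
\begin{itemize}
\item[1.] For all $s,s' \in S$, the set $\{x : s \sim_x s'\}$ is clopen.
\item[2.] If $x \in P$, then every infinite $B \subseteq I$ has an
infinite subset $C$ with $\chi_{\Gamma_x}(C) \le 2$.
\item[3.] If $x \notin P$, then there is an infinite $B \subseteq I$ such
that $\chi_{\Gamma_x}(C)$ is infinite for all infinite $C \subseteq B$.
\end{itemize}
\end{proposition}

The $\Gamma_x$ will be built from shift graphs. The connection between
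shift graphs and the second level of the projective hierarchy comes from
Marcone \cite{Ma}, on better quasi-orders, and Todor\v{c}evi\'c and
Vidny\'anszky \cite{TV}, on Borel chromatic numbers. The two coloring
arguments below are also familiar from that subject; see \cite{KST,DT}.
We give a direct proof of the version we need. It uses the theorem of
Galvin and Prikry \cite{GP}: if $C$ is countably infinite and its family
$[C]^\omega$ of infinite subsets is partitioned into finitely many Borel
pieces, then some piece contains $[Y]^\omega$ for some $Y \in [C]^\omega$.

The complement of $P$ is the projection of a coanalytic subset of
$2^\omega \times 2^\omega$. So, by the tree representation of analytic
sets, we may fix a tree $T$ on $2 \times 2 \times \omega$ such that
$$
x \in P \iff \forall \alpha \in 2^\omega\; \exists \beta \in \omega^\omega\;
\forall n\; [(x\res n, \alpha\res n, \beta\res n) \in T] \ .
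\eqno{(\dagger)}
$$
Let $I$ be the set of non-empty finite binary strings, ordered by
extension; $|t|$ is the length of $t$.

\begin{definition}
A \emph{chain} is a finite sequence $s = (t_0,\ldots,t_{n-1})$ from $I$
with $n \ge 1$ and $t_0 \subsetneq \cdots \subsetneq t_{n-1}$. It is
\emph{$x$-dead} iff there is no $\sigma \in \omega^n$ such that
$$
(x\res n,\; t_{n-1}\res n,\; \sigma) \in T
\quad\mbox{and}\quad \forall i < n\; [\sigma(i) \le |t_i|] \ .
$$
If $s' = (t'_0,\ldots,t'_{n'-1})$ is another chain, write $s \lhd s'$ iff
$t_0 \subsetneq t'_0$ and $t_{i+1} = t'_i$ for all $i < \min(n-1,n')$.

$\Delta_x$ is the labelled graph whose vertices are all the chains, where
the label of a chain is its first term, and $s,s'$ are adjacent iff both
are $x$-dead and either $s \lhd s'$ or $s' \lhd s$.
\end{definition}

Note that $|t_{n-1}| \ge n$, so that $t_{n-1}\res n$ makes sense. Whether
$s$ is $x$-dead depends only on $x \res n$.

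\begin{lemma}
\label{lemma-two-colors}
If $x \in P$, then every infinite $B \subseteq I$ has an infinite subset
$C$ with $\chi_{\Delta_x}(C) \le 2$.
\end{lemma}
\begin{proof}
Adjacent vertices have comparable labels, so we are done if $B$ contains
an infinite antichain. If it does not, then by Ramsey's theorem, $B$
contains infinitely many initial segments of some $\alpha \in 2^\omega$.
Fix $\beta$ for this $\alpha$ as in $(\dagger)$. Among these initial
segments, choose $e_0 \subsetneq e_1 \subsetneq \cdots$ with
$|e_i| \ge \beta(i)$, and let $C = \{e_i : i \in \omega\}$.

If all terms of a chain $(t_0,\ldots,t_{n-1})$ are in $C$, then
$|t_i| \ge |e_i| \ge \beta(i)$ and $t_{n-1}\res n = \alpha \res n$, so
$\sigma = \beta\res n$ shows that the chain is not $x$-dead. Thus, for
each $x$-dead chain $s = (t_0,\ldots,t_{n-1})$, we may let $j(s)$ be the
least $j$ with $t_j \notin C$.

Suppose that $s \lhd s'$ are $x$-dead and have labels in $C$. Let
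$j = j(s) \ge 1$, $j' = j(s')$, and $i = \min(j-1,j')$. Then $t_{i+1}$ and
$t'_i$ are both defined, and hence equal. One of them is outside $C$ by
the choice of $i$, so both are. This gives $i+1 \ge j$ and $i \ge j'$,
so that $j' = j-1$. We may therefore color the $x$-dead chains with
labels in $C$ by the parity of $j(s)$. The remaining chains are isolated
vertices.
\end{proof}

\begin{lemma}
\label{lemma-many-colors}
If $x \notin P$, then there is an infinite $B \subseteq I$ such that
$\chi_{\Delta_x}(C)$ is infinite for all infinite $C \subseteq B$.
\end{lemma}
\begin{proof}
Fix an $\alpha$ for which no $\beta$ works in $(\dagger)$, and let
$B = \{\alpha\res n : n \ge 1\}$. Given an infinite $Y \subseteq B$, list
it as $t_0 \subsetneq t_1 \subsetneq \cdots$. The set of all
$\sigma \in \omega^{<\omega}$ such that
$$
(x\res|\sigma|,\; \alpha\res|\sigma|,\; \sigma) \in T
\quad\mbox{and}\quad \forall i < |\sigma|\; [\sigma(i) \le |t_i|]
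$$
is a finitely branching tree with no infinite branch. It is finite by
K\"onig's lemma, so $(t_0,\ldots,t_{n-1})$ is $x$-dead for some $n \ge 1$.
Let $s(Y)$ be the shortest such chain. The map $Y \mapsto s(Y)$ is locally
constant on $[B]^\omega$. Also, $s(Y) \lhd s(Y \setminus \{t_0\})$, so
these two chains are adjacent.

Now, suppose that $C \subseteq B$ is infinite and $\kappa$ colors the
chains with labels in $C$ with finitely many colors. By the
Galvin--Prikry theorem, there is an infinite $Y \subseteq C$ such that
$\kappa(s(Z))$ is the same for all $Z \in [Y]^\omega$. Then $s(Y)$ and
$s(Y \setminus \{t_0\})$ have the same color, so $\kappa$ is not a proper
coloring.
\end{proof}

\begin{proofof}{Proposition \ref{prop-graphs}}
Let $S$ be the set of pairs $(m,s)$, where $m \ge 1$ and $s$ is a chain
all of whose terms have length at most $m$. Let $\ell(m,s)$ be the first
term of $s$. Put $(m,s) \sim_x (m',s')$ iff $m = m'$ and $s,s'$ are
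adjacent in $\Delta_x$. Each $m$ occurs in only finitely many vertices,
so $\Gamma_x$ is locally finite, and (1) is clear.

A proper coloring of the part of $\Delta_x$ labelled by $C$ pulls back
to $\Gamma_x$, so (2) follows from Lemma \ref{lemma-two-colors}.
Conversely, every finite subgraph of $\Delta_x$ has a copy in $\Gamma_x$
with the same labels. Hence, if $\chi_{\Gamma_x}(C) \le n < \omega$, then
$\chi_{\Delta_x}(C) \le n$ by compactness (the de Bruijn--Erd\H{o}s
theorem). So, (3) follows from Lemma \ref{lemma-many-colors}.
\end{proofof}

\section{Groups}
\label{sec-groups}

Coding graphs by commutation in groups of class $2$ goes back to Mekler
\cite{Me}. In our variant, each vertex supplies two generators, and their
commutator depends only on the label of the vertex.

\begin{definition}
\label{def-group}
Let $\Gamma = (S,\sim,\ell)$ be a labelled graph, with set of labels $I$.
Let $V$ be the $\Fp$-vector space with basis $S$. Let $W$ be the
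$\Fp$-vector space whose basis consists of symbols $c_t$, for $t \in I$,
and $d_{s,s'}$, for all ordered pairs $(s,s')$ of distinct non-adjacent
vertices. Define a bilinear $\Phi : V \times V \to W$ by
$$
\Phi(s,s') =
\begin{cases}
c_{\ell(s)} & \mbox{if } s = s' , \\
0 & \mbox{if } s \sim s' , \\
d_{s,s'} & \mbox{otherwise.}
\end{cases}
$$
Then $G(\Gamma) = H(\Phi)$.
\end{definition}

Identify $w \in W$ with the central element $(0,0,w)$, and let
$a_s = (s,0,0)$ and $b_s = (0,s,0)$. Then $[a_s,b_{s'}] = \Phi(s,s')$.
These commutators span $W$, so the $a_s$ and $b_s$ generate $G(\Gamma)$.
We shall show:

\begin{theorem}
\label{thm-criterion}
If $\Gamma$ is a locally finite labelled graph, then $G(\Gamma)$ is a
Glicksberg group iff every infinite $B \subseteq I$ has an infinite
subset $C$ such that $\chi_\Gamma(C)$ is finite.
\end{theorem}

First, we get colorings from homomorphisms.

\begin{lemma}
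\label{lemma-hom-color}
If $\pi$ is a homomorphism from $G(\Gamma)$ into a finite group $K$, and
$C = \{t \in I : \pi(c_t) \ne 1\}$, then $\chi_\Gamma(C) \le |K|^2$.
\end{lemma}
\begin{proof}
Give $s$ the color $(\pi(a_s),\pi(b_s))$. If $s \sim s'$ have the same
color, then
$$
\pi(c_{\ell(s)}) = [\pi(a_s),\pi(b_s)] = [\pi(a_s),\pi(b_{s'})] = 1 \ ,
$$
so $\ell(s) \notin C$.
\end{proof}

\begin{lemma}
\label{lemma-get-null}
Suppose that $B \subseteq I$ is infinite and $\chi_\Gamma(C)$ is infinite
for all infinite $C \subseteq B$. Then $\langle c_t : t \in B\rangle$ is a
null sequence in $G(\Gamma)$.
\end{lemma}
\begin{proof}
Any homomorphism $\pi : G(\Gamma) \to U(n)$ has finite image by Lemma
\ref{lemma-finite}. So, $\{t \in B : \pi(c_t) \ne 1\}$ is finite by Lemma
\ref{lemma-hom-color}.
\end{proof}

Next, we get homomorphisms from colorings. Suppose that
$f,h : S \to \Fp^n$ satisfy:
$$
f(s)\cdot h(s) \mbox{ depends only on } \ell(s) \ ; \qquad
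s \sim s' \ \Longrightarrow\ f(s)\cdot h(s') = 0 \ .
\eqno{(\ddagger)}
$$
Extend $f,h$ linearly to $V$, and define a linear $\lambda : W \to \Fp$ by
$\lambda(c_{\ell(s)}) = f(s)\cdot h(s)$ and
$\lambda(d_{s,s'}) = f(s)\cdot h(s')$. By $(\ddagger)$, $\lambda$ is
well-defined and $\lambda(\Phi(u,v)) = f(u)\cdot h(v)$ for all $u,v \in V$.
Hence, $(u,v,w) \mapsto (f(u),h(v),\lambda(w))$ is a homomorphism from
$G(\Gamma)$ to $H_n$. It extends $\lambda$, if we identify $\Fp$ with the
center of $H_n$. We need two instances of this.

\begin{lemma}
\label{lemma-interpolate}
Each of the following linear maps $\lambda : W \to \Fp$ extends to a
homomorphism from $G(\Gamma)$ to $H_n$. In both cases, $\lambda$ is $0$ on
the basis vectors which are not mentioned.
\begin{itemize}
\item[1.] $n = 1$; $X,Y \subseteq S$ are disjoint, with no edges between
them; $\xi : X \cup Y \to \Fp$ is arbitrary; and
$\lambda(d_{s,s'}) = \xi_s \xi_{s'}$ for $s \in X$ and $s' \in Y$.
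\item[2.] $C \subseteq I$ and $\chi_\Gamma(C) \le n < \omega$;
$\xi : C \to \Fp$ is arbitrary; and $\lambda(c_t) = \xi_t$ for $t \in C$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), let $f$ be $\xi$ on $X$ and $0$ elsewhere, and let $h$ be $\xi$
on $Y$ and $0$ elsewhere. For (2), fix a proper coloring $\kappa$ of
$\ell^{-1}(C)$ whose colors are the standard basis vectors of $\Fp^n$.
Let $f(s) = \xi_{\ell(s)}\kappa(s)$ and $h(s) = \kappa(s)$ when
$\ell(s) \in C$, and let $f(s) = h(s) = 0$ otherwise. In both cases,
$(\ddagger)$ holds.

In case (1), the resulting functional is $\lambda$. In case (2), it
agrees with $\lambda$ on all the $c_t$; this is the only sense in which
an extension is asserted in (2). That is, in case (2) the domain of
$\lambda$ is to be restricted to the span $W_0$ of the $c_t$, and no
condition is placed on the images of the $d_{s,s'}$.
\end{proof}

For reference, then, the two families of homomorphisms we have are:
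$$
\begin{array}{ll}
\varphi_\xi : G(\Gamma) \to H_1 , &
\varphi_\xi\big(\sum_t \gamma_t c_t + \sum_{s,s'} \delta_{s,s'} d_{s,s'}\big)
= \sum_{s \in X,\, s' \in Y} \delta_{s,s'}\, \xi_s \xi_{s'} \ ; \\[2mm]
\psi_\xi : G(\Gamma) \to H_n , &
\psi_\xi\big(\sum_t \gamma_t c_t\big) = \sum_{t \in C} \gamma_t\, \xi_t \ .
\end{array}
$$
Only these two formulas are used below.

\begin{lemma}
\label{lemma-embed}
$G(\Gamma)$ embeds into $(H_1)^\omega$.
\end{lemma}
\begin{proof}
Since $G(\Gamma)$ is countable, it is enough to map each
$g = (u,v,w) \ne 1$ non-trivially into $H_1$. If $(u,v) \ne (0,0)$, use a
coordinate of $u$ or $v$, which is a homomorphism into
$\Fp \le H_1$. If $g \in W$ has a non-zero coefficient at some
$d_{s,s'}$, use $\varphi_\xi$ with $X = \{s\}$, $Y = \{s'\}$, and
$\xi \equiv 1$. Otherwise, $g \in W_0$ has a non-zero coefficient at some
$c_t$, and we use $\psi_\xi$ with $C = \{t\}$, $n = 1$, and $\xi_t = 1$.
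\end{proof}

To handle infinitely many elements at once, we choose $\xi$ at random.
The estimate involved is the standard one for Reed--Muller codes.

\begin{lemma}
\label{lemma-random}
Let $J$ be countable. For $k \in \omega$, let $q_k$ be a non-zero
multilinear polynomial over $\Fp$, of degree at most $2$, in variables
indexed by $J$. Then there is a $\xi \in \{0,1\}^J$ such that
$q_k(\xi) \ne 0$ for infinitely many $k$.
\end{lemma}
\begin{proof}
Give $\{0,1\}^J$ the usual product measure. Fix $k$, and choose a monomial
of largest degree in $q_k$. If we substitute any values for the variables
outside this monomial, its coefficient does not change. What remains is a
non-zero multilinear polynomial in at most two variables, which cannot
vanish at all $0,1$ assignments. So, $E_k = \{\xi : q_k(\xi) \ne 0\}$ has
measure at least $1/4$. Then $\bigcap_m \bigcup_{k \ge m} E_k$ also has
measure at least $1/4$.
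\end{proof}

\begin{lemma}
\label{lemma-no-null}
Suppose that $\Gamma$ is locally finite, and that every infinite
$B \subseteq I$ has an infinite subset $C$ with $\chi_\Gamma(C)$ finite.
Let $g_k \in G(\Gamma) \setminus \{1\}$ for $k \in \omega$. Then some
homomorphism from $G(\Gamma)$ into some $H_n$ is non-trivial on $g_k$ for
infinitely many $k$. If $C$ can always be found with
$\chi_\Gamma(C) \le 2$, then we may take $n = 2$.
\end{lemma}
\begin{proof}
Write $g_k = (u_k,v_k,w_k)$. We are free to pass to a subsequence, so we
may assume that one of the following three cases holds for all $k$.

\emph{Case 1}: $(u_k,v_k) \ne (0,0)$. Each assignment $\xi$ of scalars to
the basis of $V \times V$ defines a linear functional on $V \times V$,
and hence a homomorphism from $G(\Gamma)$ into $\Fp \le H_1$. Its value at
$g_k$ is a non-zero linear form in $\xi$, so Lemma \ref{lemma-random}
applies.

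\emph{Case 2}: $g_k \in W$, and $g_k$ has a non-zero coefficient at some
$d_{s_k,s'_k}$. We thin out the sequence so that $X = \{s_k : k \in \omega\}$
and $Y = \{s'_k : k \in \omega\}$ are disjoint and have no edges between
them. To do this, first make each of $k \mapsto s_k$ and $k \mapsto s'_k$
either constant or one-to-one. If one of them is constant, nothing more
is needed, since $s_k$ and $s'_k$ are distinct and non-adjacent for each
$k$. If both are one-to-one, choose the subsequence inductively. By local
finiteness, once finitely many indices have been chosen, all but finitely
many $k$ have both $s_k$ and $s'_k$ distinct from, and not adjacent to,
all the vertices already used.

Now, use this $X$ and $Y$ to define the $\varphi_\xi$. Each
$\varphi_\xi(g_k)$ is a multilinear polynomial of degree $2$ in $\xi$.
Since $X \cap Y = \emptyset$, different pairs in $X \times Y$ give
different monomials, so $\xi_{s_k}\xi_{s'_k}$ has a non-zero coefficient.
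Again, Lemma \ref{lemma-random} applies.

\emph{Case 3}: $g_k \in W_0$. Choose $t_k$ so that $g_k$ has a non-zero
coefficient at $c_{t_k}$. We may assume that $k \mapsto t_k$ is constant
or one-to-one. Passing to a further subsequence in the latter case, we
may assume by our hypothesis that $C = \{t_k : k \in \omega\}$ has
$\chi_\Gamma(C) \le n$ for some finite $n$. Use this $C$ to define the
$\psi_\xi$. Each $\psi_\xi(g_k)$ is a non-zero linear form in $\xi$, and we
apply Lemma \ref{lemma-random} once more.

For the last statement, note that $H_1$ embeds into $H_2$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-criterion}}
Combine Lemmas \ref{lemma-null}, \ref{lemma-get-null}, and
\ref{lemma-no-null}, using the fact that each $H_n$ embeds into a unitary
group.
\end{proofof}

\begin{proofof}{Theorem \ref{thm-reduction}}
Take the $\Gamma_x$ from Proposition \ref{prop-graphs}, and let $\Phi_x$ be
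the corresponding bilinear maps. Since $S$ does not depend on $x$, we may
regard $F$ as the free group on the symbols $a_s,b_s$ ($s \in S$). Let
$N_x$ be the kernel of the natural map from $F$ onto $G(\Gamma_x)$. Then
(1), (2), and (3) follow from Lemmas \ref{lemma-embed},
\ref{lemma-no-null}, and \ref{lemma-get-null}, respectively.

To check continuity, fix a word $r \in F$. By the formula for the product,
its value in $G(\Gamma_x)$ has the form
$$
\Big(u,\; v,\; \sum_{s,s'} m_{s,s'}\,\Phi_x(s,s')\Big) \ ,
$$
where $u$, $v$, and the $m_{s,s'} \in \Fp$ depend only on $r$, and all but
finitely many $m_{s,s'}$ are $0$. Thus, $r \in N_x$ iff $u = v = 0$, and
$\sum_{\ell(s) = t} m_{s,s} = 0$ for each $t \in I$, and $s \sim_x s'$
whenever $s \ne s'$ and $m_{s,s'} \ne 0$. By Proposition
\ref{prop-graphs}(1), this is a clopen condition on $x$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm-complete}}
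$\GG$ is $\PI^1_2$ by Lemma \ref{lemma-upper}. In Theorem
\ref{thm-reduction}, $x \in P$ iff $N_x \in \GG$, by Lemma \ref{lemma-null}.
\end{proofof}

\begin{proofof}{Corollary \ref{cor-no-list}}
For (1), apply Theorem \ref{thm-reduction} with a $P$ which is not
$\SIG^1_2$. For the rest, observe that embeddability is an analytic
relation on $\NN$, because $F/M$ embeds into $F/N$ iff
$M = \theta^{-1}(N)$ for some endomorphism $\theta$ of $F$. In (2), the
groups containing no member of $\BB$ form a coanalytic set which includes
$\GG$. In (3), the groups which embed into a member of $\BB$ form a
$\SIG^1_2$ set which is included in $\GG$. By (1), each of these sets
differs from $\GG$ at some group in $\KK$.
\end{proofof}

\begin{remark}
{\rm
By Lemma \ref{lemma-finite}, the Bohr, profinite, and pro-$p$ topologies
coincide on each $G_x$. The proof of Lemma \ref{lemma-upper} works equally
well with finite groups, or finite $p$-groups, in place of the $U(n)$.
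So, Theorem \ref{thm-complete} also holds for the profinite and pro-$p$
topologies.
}
\end{remark}

\section{Examples}
\label{sec-examples}

For abelian $G$, one can rule out null sequences by integrating over the
dual group (see \cite{Th}); each $g \ne 1$ is detected by a set of
characters of Haar measure at least $1/2$. In Lemma \ref{lemma-no-null},
the measure was chosen only after thinning out the sequence. This was
necessary:

\begin{example}
\label{ex-no-measure}
There is a Glicksberg group $G \le (H_1)^\omega$ such that for every $n$
and every Borel probability measure $\mu$ on $\Hom(G,U(n))$,
$$
\inf_{g \ne 1} \mu\{\pi : \pi(g) \ne 1\} = 0 \ .
$$
\end{example}
\begin{proof}
Let $S = \{(m,i) : i < m < \omega\}$, and join two distinct vertices iff
they have the same first coordinate. Let $\ell$ be the identity, and let
$G = G(\Gamma)$. Every infinite set of vertices has an infinite subset with
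no edges, so $G$ is a Glicksberg group by Theorem \ref{thm-criterion}.
By Lemmas \ref{lemma-finite} and \ref{lemma-hom-color}, each
$\pi \in \Hom(G,U(n))$ is non-trivial on at most $M_n^2$ of the elements
$c_{(m,0)},\ldots,c_{(m,m-1)}$. Integrating, one of these elements is
detected with probability at most $M_n^2/m$.
\end{proof}

Thom \cite{Th} showed that a finitely generated group with a null sequence
has one which converges uniformly on each $\Hom(G,U(n))$. By changing only
the labels in the last example, we see that this does not extend to
countable groups.

\begin{example}
\label{ex-not-uniform}
The group in Example \ref{ex-no-measure} has a quotient
$G' \le (H_1)^\omega$ which has a null sequence, but no null sequence
converging uniformly on $\Hom(G',U(p^3))$.
\end{example}
\begin{proof}
Let $\Gamma'$ be the same graph with labels $\ell(m,i) = i$, and let
$G' = G(\Gamma')$. This is obtained from $G$ by identifying those
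$c_{(m,i)}$ which have the same $i$. For infinite $C \subseteq \omega$, the
set $\ell^{-1}(C)$ contains arbitrarily large complete graphs, so
$\langle c_i : i \in \omega\rangle$ is null by Lemma \ref{lemma-get-null}.
However, by Lemma \ref{lemma-embed} and the regular representation of
$H_1$, each $g \ne 1$ is sent to a non-trivial permutation matrix by some
member of $\Hom(G',U(p^3))$.
\end{proof}

The null sequences in Example \ref{ex-not-uniform}, and those constructed
for free groups in \cite{Th}, can be written down explicitly. In general
this cannot be done, even when the group itself is given explicitly. We
refer to Moschovakis \cite{Mo} for the lightface classes used in the proof.

\begin{example}
There is a recursive $N \in \NN$ such that $F/N$ embeds into
$(H_1)^\omega$ and has a null sequence, but no hyperarithmetic sequence of
words represents a null sequence in $F/N$.
\end{example}
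\begin{proof}
Fix $Q \subseteq \omega$ which is $\Sigma^1_2$ but not $\Pi^1_1$. Let $x_j$
be the characteristic function of $\{j\}$, and let
$P = 2^\omega \setminus \{x_j : j \in Q\}$. Then $P$ is $\Pi^1_2$, so the
tree $T$ in $(\dagger)$ can be taken to be recursive. Deciding whether a
chain is $x_j$-dead requires only a finite search. So, by the proof of
Theorem \ref{thm-reduction}, the relation $r \in N_{x_j}$ is recursive in
$r$ and $j$. The group $G_{x_j}$ has a null sequence iff $j \in Q$.

By Lemma \ref{lemma-finite}, a sequence of words
$\langle r_k : k \in \omega\rangle$ represents a null sequence in
$G_{x_j}$ iff no $r_k$ is in $N_{x_j}$, and every homomorphism from $F$ into
a finite group which is trivial on $N_{x_j}$ is trivial on all but finitely
many $r_k$. This is a $\Pi^1_1$ relation between $j$ and the sequence.
By Kleene's theorem (\cite{Mo}, 4D.3), $\Pi^1_1$ is closed under
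existential quantification over hyperarithmetic reals. Hence, if every
$G_{x_j}$ with $j \in Q$ had a hyperarithmetic null sequence, then $Q$ would
be $\Pi^1_1$. So, we may take $N = N_{x_j}$ for some $j \in Q$.
\end{proof}

\end{document}
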